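\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\nb}{\bar n}
\newcommand{\QS}{Q_{\rm SEP}}
\newcommand{\KS}{K_{\rm SEP}}

\begin{document}

\title{Thermal Bosonic Channels:\\ when Separable Operations are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rates at which two parties can generate entanglement and secret key over a noisy optical link are limited by the relative entropy bound of Pirandola, Laurenza, Ottaviani and Banchi (PLOB). Whether this bound can be approached in the presence of thermal noise is a long-standing question. It was recently shown to be attained with the help of PPT-preserving or non-entangling operations. We ask the same question for separable operations, those whose Kraus operators are tensor products. This class lies inside both of the others and is the standard relaxation of local operations and classical communication (LOCC).

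We first construct a separable distillation map for two-mode states in which one joint mode is thermal. We then apply it to the three phase-insensitive Gaussian channels. For an attenuator of transmissivity $\eta$ with $N$ thermal photons, a non-adaptive protocol achieves at least a fraction $1-\min\{\frac14,\frac{N}{N+1},\frac{N^2}{\eta}\}$ of the PLOB bound. The same holds for an amplifier of gain $1/\eta$, and a fraction $\frac34$ is achieved for additive noise. This determines the separable-assisted quantum and secret-key capacities up to $O(N^2)$ at low noise. It also gives their exact rate--loss law at long distance, for every level of excess noise. The central technical step is a pair of resolutions of the identity in which the thermal photons are collected into one randomly chosen mode, where a product measurement can account for them. Our protocol is not LOCC, and the LOCC capacities remain open.
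\end{abstract}

\section{Introduction}

Optical fibers and free-space links lose photons and add noise. Two parties connected by such a link, and free to talk to each other classically, may use it to generate entanglement or a secret key. The best possible rates are the two-way capacities of the link. They are the benchmark that a quantum repeater has to beat.

These capacities are hard to compute because the parties may adapt. Each channel input can depend on everything that happened before, and the final distillation can take any number of rounds. For the pure-loss channel none of this freedom is needed, and the capacity is $-\log(1-\eta)$ \cite{PLOB}. With thermal noise, the upper bound of \cite{PLOB} and the known achievable rates separate. The hashing rate falls short of the bound by a term of first order in the noise. At long distance it vanishes for every fixed positive excess noise, while the bound stays positive up to the entanglement-breaking threshold.

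One way to locate the source of this gap is to enlarge the set of free operations. The classical choice is the set of separable operations \cite{Rains97}. It keeps the algebraic feature of LOCC that converse proofs normally use, namely that every Kraus operator is a tensor product. We show that for this class the gap is small at all parameters, and that it disappears at low noise and at long distance.

{\bf A note on terminology.} ``Separable operation'' (SEP) always means a trace-preserving map with product Kraus operators. Maps that merely send separable states to separable states are called ``non-entangling''. Every LOCC map is separable, but the converse fails \cite{Bennett99}. Every separable map is both non-entangling and completely PPT-preserving. A protocol is ``non-adaptive'' if it sends independent halves of a fixed state through the channel and processes the outputs once, at the end.

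\subsection{Contributions}
Let $\QS$ and $\KS$ be the quantum and secret-key capacities with adaptive separable assistance, and let $U$ be the PLOB bound.

\smallskip
\noindent $\bullet$ For the {\bf thermal attenuator and amplifier} we give an explicit rate that a non-adaptive separable protocol achieves (Theorem \ref{thm:main}). It is never less than $\frac34 U$. The same fraction is achieved for the {\bf additive noise channel} (Theorem \ref{thm:add}).

\smallskip
\noindent $\bullet$ At {\bf long distance} we obtain the exact rate--loss law. Both capacities of the attenuator lie between $(1-\eta)U$ and $U$, whatever the noise. If $\nu=(1-\eta)N/\eta<1$ is held fixed as $\eta\to0$, both equal $(1-\nu+\nu\log\nu)\eta+o(\eta)$ nats per use.

\smallskip
\noindent $\bullet$ At {\bf low noise} both capacities of the attenuator and of the amplifier equal $U-O(N^2)$. Separable operations thus recover the whole first-order term that hashing misses.

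\smallskip
It follows that no converse which remains valid for separable operations can improve the PLOB bound by more than these amounts. We do not determine $\QS$ exactly at fixed parameters.

\subsection{Related Work}
The scaling of two-way rates with loss was bounded in \cite{TGW}. The bound $U$ is from \cite{PLOB}, and its strong converse is from \cite{WTB}. The standard lower bounds are the coherent information \cite{HW} and the reverse coherent information \cite{RCI}, to which we refer jointly as hashing. Mele, Lami and Giovannetti \cite{MLG} showed that the LOCC capacities are positive up to the entanglement-breaking threshold. Further improvements of the LOCC rates appear in \cite{BPlower,Beyond}. We know of no earlier LOCC or separable rate that is shown to stay within a fixed fraction of $U$ at all parameters, or to match $U$ in either of the two limits above.

The closest works use larger classes of operations. Barber and Pirandola \cite{BPppt} proved that $U$ is the PPT-assisted quantum capacity of all three channels. In \cite{NE} it is shown to be the capacity for entanglement and private states under non-entangling operations, by a distiller that counts the noise photons. These achievability results do not apply to the smaller class of separable operations. The converse of \cite{NE} does apply, and we repeat its short argument in Section \ref{sec:outer}. Separable-assisted rates of the qubit amplitude-damping channel are evaluated in \cite{PirAD}. For certain Werner and Bell-diagonal states, bounds of relative entropy type are not attained even by PPT operations \cite{Lami,BPbell}.

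Two of our ingredients are familiar. The random product operators in Lemma \ref{lem:hash} are a version of the averaging behind the robustness of pure entangled states \cite{VT}. The use of symmetry to reduce a distillation problem to a commutative one follows Rains \cite{Rains01}.

\subsection{Outline}
Section \ref{sec:model} defines the channels and the capacities. Section \ref{sec:dist} constructs the distillation map. Section \ref{sec:att} treats the attenuator and the amplifier and compares the inner and outer bounds in each regime. Section \ref{sec:add} treats additive noise, and Section \ref{sec:conc} concludes. Two calculations are deferred to the Appendix.

\section{Models, Definitions and Notations}
\label{sec:model}

Logarithms are natural. For $0\le w<1$, let $\theta_w$ be the thermal state with photon-number distribution $(1-w)w^j$. Its mean is $\nb(w)=w/(1-w)$. The relative entropy of $\theta_z$ with respect to $\theta_r$ is
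\begin{equation}
D(z\|r)=\log\frac{1-z}{1-r}-\nb(z)\log\frac rz .
\label{eq:D}
\end{equation}
We write $g(N)=(N+1)\log(N+1)-N\log N$, and $\Phi_M$ for the maximally entangled state on $\mathbb C^M\otimes\mathbb C^M$.

Alice's channel input is the mode $a'$ and Bob's output is the mode $b$. The environment mode $e$ is thermal with mean $N$, and we set $z=N/(N+1)$. We consider three channels.

\smallskip
\noindent $\bullet$ {\it The thermal attenuator:} $b=\sqrt\eta\,a'+\sqrt{1-\eta}\,e$ with $0<\eta<1$. We set $r=\eta$.

\smallskip
\noindent $\bullet$ {\it The thermal amplifier:} $b=\sqrt G\,a'+\sqrt{G-1}\,e^\dagger$ with $G>1$. We set $r=1/G$.

\smallskip
\noindent $\bullet$ {\it The additive noise channel:} $b=a'+\zeta$, where $\zeta$ is a circular complex Gaussian variable with $E|\zeta|^2=\xi$.

\smallskip
The first two channels are entanglement breaking if and only if $z\ge r$, and the third if and only if $\xi\ge1$ \cite{HolevoEB}. All capacities below are then zero, so we assume $0<z<r$ and $0<\xi<1$. For the first two channels the PLOB bound is
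\begin{equation}
U=D(z\|r)=-\log(1-r)-g(N)+N\log\frac1r ,
\label{eq:U}
\end{equation}
and the hashing rate is $[-\log(1-r)-g(N)]^+$. For the third, $U=\xi-1-\log\xi$.

A completely positive map is {\it separable} if it has the form
\[
X\mapsto\int (A_t\otimes B_t)X(A_t\otimes B_t)^\dagger\,dt ,
\]
where $A_t$ acts on Alice's systems, $B_t$ acts on Bob's, and $dt$ is a $\sigma$-finite measure. A {\it separable operation} is a separable map that preserves the trace. A bounded positive operator $T$ is {\it separable} if $X\mapsto\Tr[TX]$ is a separable map. Operator integrals are understood weakly. Remark \ref{rem:finite} shows that finite sums of Kraus operators would give the same results.

An $n$-use protocol starts from a separable state and applies an arbitrary separable operation before and after each channel use. There is no energy constraint. The capacity $\QS$ is the supremum of the rates $\frac1n\log M$ at which the final state can have fidelity tending to one with $\Phi_M$. The capacity $\KS$ is defined in the same way, with $\Phi_M$ replaced by a private state with $M$ key values \cite{HHHO}. Since $\Phi_M$ is a private state, $\QS\le\KS$.

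\section{Distillation by Separable Operations}
\label{sec:dist}

In this section Alice holds a mode $a$, Bob holds a mode $b$, and $0<z<r<1$ are fixed. Define
\begin{equation}
c=\frac{b-\sqrt r\,a^\dagger}{\sqrt{1-r}},\qquad d=\frac{a-\sqrt r\,b^\dagger}{\sqrt{1-r}} .
\label{eq:cd}
\end{equation}
These are two independent modes, related to $a$ and $b$ by two-mode squeezing, and
\begin{equation}
c^\dagger c-d^\dagger d=b^\dagger b-a^\dagger a .
\label{eq:diff}
\end{equation}
For $0\le\omega\le1$ put
\begin{equation}
\kappa_\omega=r\omega^2,\qquad m_\omega=\nb(z)-\nb(\kappa_\omega z),\qquad m'_\omega=\frac{r\omega}{1-r^2\omega^2}.
\label{eq:m}
\end{equation}
As $\omega$ grows, $m_\omega$ is positive and strictly decreasing, and $m'_\omega$ is strictly increasing. We have $m_0>0=m'_0$. Since $\nb(w)-\nb(rw)=\sum_{k\ge1}(1-r^k)w^k$ increases with $w$, we also have $m_1<\nb(r)-\nb(r^2)=m'_1$. Hence there is a unique $\omega_*\in(0,1)$ with
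\begin{equation}
m_{\omega_*}=m'_{\omega_*},
\label{eq:match}
\end{equation}
and it depends continuously on $z$. Let $\kappa_*=r\omega_*^2$.

\begin{theorem}
\label{thm:state}
Let $\rho$ be a state of the modes $a,b$ in which the mode $c$ is in the state $\theta_z$. Then separable operations distill maximal entanglement from copies of $\rho$ at every rate below
\begin{equation}
R(z,r)=D(z\|r)-D(\kappa_*z\,\|\,\kappa_*r).
\label{eq:R}
\end{equation}
\end{theorem}

The proof has three steps. We start from a separable map that distills but does not preserve the trace. We average it over the symmetries of the problem. Finally we show that what is missing from the trace can be supplied by a separable operator.

\subsection{An Introductory Example: A Single Filter}

\begin{lemma}
\label{lem:hash}
Let $(\alpha_i)$ and $(\alpha'_i)$ be nonnegative square-summable sequences, and put
\[
\ket\psi=\sum_i\alpha_i\alpha'_i\ket{i,i},\qquad Y=\sum_{i,j}\alpha_i^2\alpha_j'^2\ket{i,j}\bra{i,j}.
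\]
For every integer $M\ge1$, the following map into $\mathbb C^M\otimes\mathbb C^M$ is separable:
\begin{equation}
X\mapsto\bra\psi X\ket\psi\,\Phi_M+\Tr[YX]\,\frac IM .
\label{eq:hash}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $h_i$ be independent standard complex Gaussian vectors in $\mathbb C^M$. Put $A=\sum_i\alpha_i\ket{h_i}\bra i$ and $B=\sum_j\alpha'_j\ket{\bar h_j}\bra j$. Their Hilbert--Schmidt norms have finite moments of all orders. Wick's formula gives
\[
E\,\ket{h_i,\bar h_j}\bra{h_k,\bar h_l}=\delta_{ij}\delta_{kl}\,M\Phi_M+\delta_{ik}\delta_{jl}\,I .
\]
Therefore $\frac1M E[(A\otimes B)X(A\otimes B)^\dagger]$ equals \eqref{eq:hash}.
\end{IEEEproof}

The trace of \eqref{eq:hash} is $\Tr[(\ket\psi\bra\psi+MY)X]$. The first term is the useful one. The second is the price of producing $\Phi_M$ with product operators, and it limits $M$.

\subsection{Averaging over the Symmetries}

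We now take $n+1$ pairs of modes. Let $\Pi_j$ be the projector onto total photon number $j$ in the modes $c_1,\dots,c_{n+1}$, and let $e_j=\binom{n+j}{j}$. For an operator $T=\sum_jt_j\Pi_j$ with $t_j\ge0$, define its {\it symbol}
\[
\widehat T(s)=(1-s)^{n+1}\sum_jt_je_js^j,\qquad 0<s<1 .
\]
A finite symbol determines the operator, and the identity has symbol $1$. For $\rho$ as in Theorem \ref{thm:state}, the total photon number in the $c$ modes is negative binomial, so
\begin{equation}
\Tr[T\rho^{\otimes(n+1)}]=\widehat T(z).
\label{eq:eval}
\end{equation}

Two families of unitaries commute with every $\Pi_j$ and are products across Alice and Bob. The first consists of the displacements $V_x$ of the $d$ modes, $x\in\mathbb C^{n+1}$. They are products because $d$ is linear in $a$ and $b^\dagger$. The second consists of the passive unitaries $W_O$, one for each unitary matrix $O$ of size $n+1$. They apply $\bar O$ to Alice's modes and $O$ to Bob's, and hence $O$ to the $c$ modes and $\bar O$ to the $d$ modes. With $dO$ the Haar probability measure, define for $X\ge0$
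\[
\mathcal T(X)=\iint W_OV_x\,X\,V_x^\dagger W_O^\dagger\;\frac{d^{2n+2}x}{\pi^{n+1}}\,dO .
\]

\begin{lemma}
\label{lem:twirl}
Let $X$ be a countable sum of positive trace-class operators, with $\Tr[\Pi_jX]<\infty$ for all $j$. Then $\mathcal T(X)=\sum_je_j^{-1}\Tr[\Pi_jX]\,\Pi_j$. Its symbol is
\[
(1-s)^{n+1}\Tr\big[X\,s^{\sum_ic_i^\dagger c_i}\big].
\]
\end{lemma}
\begin{IEEEproof}
By monotone convergence we may take $X$ of trace class. The orthogonality relation for displacements shows that the integral over $x$ is $(\Tr_dX)\otimes I_d$. The $j$-photon spaces of the $c$ modes are inequivalent irreducible representations of the unitary group, of dimensions $e_j$. Schur's lemma now evaluates the integral over $O$.
\end{IEEEproof}

\subsection{Two Resolutions of the Identity}

On the last pair of modes we use, for each integer $\mu\ge0$, the separable projector
\[
S_\mu=\sum_{\ell\ge0}\ket{\ell,\ell+\mu}\bra{\ell,\ell+\mu}.
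\]
By \eqref{eq:diff} it projects onto $c^\dagger c-d^\dagger d=\mu$. Thus
\begin{equation}
\Tr[S_\mu s^{c^\dagger c}]=\frac{s^\mu}{1-s}.
\label{eq:shift}
\end{equation}
In words, local photon counts that differ by $\mu$ certify at least $\mu$ photons in the joint mode $c$.

On each of the other $n$ pairs we use a filter of the type in Lemma \ref{lem:hash}. For $0<\omega\le1$ let
\[
y=\frac{1-\omega}{1-r\omega}\in[0,1),\qquad\gamma=\frac{1-r}{(1-ry)^2},
\]
\[
\ket{\psi_\omega}=\gamma^{-1/2}\sum_{\ell\ge0}(\sqrt r\,y)^\ell\ket{\ell,\ell},\qquad
Y_\omega=\gamma^{-1}(ry)^{a^\dagger a}\otimes y^{b^\dagger b},
\]
with $0^0=1$. Note that $\psi_1$ is a multiple of the product vacuum. Define
\begin{equation}
p_\omega(s)=\frac{1-\kappa_\omega s}{1-s},\qquad
q_\omega(s)=\beta_\omega+\frac{(1-r)\omega}{1-s},\qquad
\beta_\omega=\kappa_\omega+\frac{(1-\omega)(1+r\omega)}{1-r}.
\label{eq:pq}
\end{equation}
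Both functions have strictly positive Taylor coefficients.

\begin{lemma}
\label{lem:gf}
For $0<s<1$,
\begin{equation}
\bra{\psi_\omega}s^{c^\dagger c}\ket{\psi_\omega}=\frac1{(1-s)p_\omega(s)},\qquad
\Tr[Y_\omega s^{c^\dagger c}]=\frac1{(1-s)q_\omega(s)},
\label{eq:gf}
\end{equation}
\begin{equation}
q_\omega(s)-p_\omega(s)=\frac{(1-\omega)(1+r\omega)}{1-r}\cdot\frac{r-s}{1-s}.
\label{eq:q-p}
\end{equation}
Moreover $zp_\omega'(z)/p_\omega(z)=m_\omega$ and $rq_\omega'(r)/q_\omega(r)=m'_\omega$.
\end{lemma}
The proof is in Appendix \ref{app:gf}.

Now put
\[
\Psi_{\omega,\mu}=\mathcal T\big(\ket{\psi_\omega}\bra{\psi_\omega}^{\otimes n}\otimes S_\mu\big),\qquad
Y_{\omega,\mu}=\mathcal T\big(Y_\omega^{\otimes n}\otimes S_\mu\big).
\]
By Lemma \ref{lem:twirl}, \eqref{eq:shift} and \eqref{eq:gf}, their symbols are
\begin{equation}
\widehat\Psi_{\omega,\mu}(s)=\frac{s^\mu}{p_\omega(s)^n},\qquad
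\widehat Y_{\omega,\mu}(s)=\frac{s^\mu}{q_\omega(s)^n}.
\label{eq:symbols}
\end{equation}
Let $P_{\omega,\mu}$ and $Q_{\omega,\mu}$ be the coefficients of $s^\mu$ in $p_\omega(s)^n$ and $q_\omega(s)^n$. Comparing symbols gives
\begin{equation}
\sum_{\mu\ge0}P_{\omega,\mu}\Psi_{\omega,\mu}=I=\sum_{\mu\ge0}Q_{\omega,\mu}Y_{\omega,\mu}.
\label{eq:res}
\end{equation}
In particular all these operators are bounded.

Apply Lemma \ref{lem:hash} to $\psi_\omega^{\otimes n}$ and $Y_\omega^{\otimes n}$, tensor with the product measurement $S_\mu$, and average over the product unitaries that define $\mathcal T$. This shows that the map
\begin{equation}
\Lambda_{\omega,\mu}(X)=\Tr[\Psi_{\omega,\mu}X]\,\Phi_M+\Tr[Y_{\omega,\mu}X]\,\frac IM
\label{eq:Lambda}
\end{equation}
is separable for every $M$. The case $M=1$ shows that $\Psi_{\omega,\mu}+Y_{\omega,\mu}$ is a separable operator. The operators $Y_{\omega,\mu}$ and $\Psi_{1,\mu}$ are separable by construction. Hence
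\begin{equation}
v\,\Psi_{\omega,\mu}+v'\,Y_{\omega,\mu}\ \text{ is separable whenever }0\le v\le v'.
\label{eq:sep}
\end{equation}

\subsection{Completing the Map to a Channel}

We will keep the terms of the first sum in \eqref{eq:res} that are typical for $\rho$, and pay for them with terms of the second sum. We must show that the remainder is separable. This is clear for $\omega=1$, and we reach $\omega_*$ from there in finitely many steps.

Three estimates are needed. First, let $\mathcal W_\omega=\{\mu:|\mu-nm_\omega|\le n^{2/3}\}$. The numbers $P_{\omega,\mu}z^\mu/p_\omega(z)^n$ are the distribution of a sum of $n$ i.i.d.\ variables with mean $m_\omega$ and finite variance. By Chebyshev's inequality,
\begin{equation}
\sum_{\mu\notin\mathcal W_\omega}P_{\omega,\mu}\,z^\mu/p_\omega(z)^n\to0 .
\label{eq:cheb}
\end{equation}

Second, $sq_\omega'(s)/q_\omega(s)$ increases continuously from $0$ to $\infty$ on $(0,1)$. Let $s_\mu$ be the point at which it equals $\mu/n$. For fixed $\omega$, and uniformly for $\mu/n$ in a compact subset of $(0,\infty)$,
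\begin{equation}
Q_{\omega,\mu}\ge e^{-o(n)}\,q_\omega(s_\mu)^n\,s_\mu^{-\mu}.
\label{eq:coef}
\end{equation}
This standard bound is proved in Appendix \ref{app:coef}.

The third estimate concerns the function $L_\omega(s)=\log p_\omega(z)+m_\omega\log(s/z)$. By \eqref{eq:D} and \eqref{eq:pq},
\begin{equation}
\log p_\omega(s)-L_\omega(s)=D(z\|s)-D(\kappa_\omega z\|\kappa_\omega s)
=\sum_{k\ge1}(1-\kappa_\omega^k)\Big[\frac{s^k-z^k}{k}-z^k\log\frac sz\Big].
\label{eq:breg}
\end{equation}
Fix a point $s_-\in(z,r)$.

\begin{lemma}
\label{lem:slack}
There is $\Delta>0$ such that $\log q_\omega(s)\ge L_\omega(s)+\Delta$ for all $\omega\in[\omega_*,1]$ and all $s\in[s_-,1)$.
\end{lemma}
\begin{IEEEproof}
Each bracket in \eqref{eq:breg} is positive and increasing for $s>z$, and $\kappa_\omega\le r$. So for $s\ge s_-$ the sum is at least
\[
\Delta:=(1-r)\big[s_--z-z\log(s_-/z)\big]>0 .
\]
For $s_-\le s\le r$ the claim follows, because $q_\omega(s)\ge p_\omega(s)$ by \eqref{eq:q-p}.

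A power series with positive coefficients is log-convex in $\log s$. For $s\ge r$ we therefore have
\[
\log q_\omega(s)\ge\log q_\omega(r)+m'_\omega\log\frac sr
\overset{(a)}{\ge}\log p_\omega(r)+m_\omega\log\frac sr
\ge L_\omega(s)+\Delta .
\]
Step (a) uses $q_\omega(r)=p_\omega(r)$, and $m'_\omega\ge m_\omega$ for $\omega\ge\omega_*$.
\end{IEEEproof}

\begin{lemma}
\label{lem:complete}
Let $\omega=\omega_*$. For all large $n$ there are a separable operator $T$ and numbers $v_\mu$ such that
\begin{align}
&I=T+\sum_{\mu\ge0}\Big(v_\mu\Psi_{\omega,\mu}+\frac1nQ_{\omega,\mu}Y_{\omega,\mu}\Big),\label{eq:c1}\\
&0\le v_\mu\le\min\Big\{P_{\omega,\mu},\frac1nQ_{\omega,\mu}\Big\},\label{eq:c2}\\
&\sum_{\mu\in\mathcal W_\omega}v_\mu z^\mu/p_\omega(z)^n\to1\quad\text{as }n\to\infty.\label{eq:c3}
\end{align}
\end{lemma}
\begin{IEEEproof}
Call $\sigma\in[\omega_*,1]$ {\it good} if, for all large $n$, there is a polynomial $u(s)=\sum_{\mu\in\mathcal W_\sigma}u_\mu s^\mu$ such that
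\[
0\le u_\mu\le P_{\sigma,\mu},\qquad I-\sum_\mu u_\mu\Psi_{\sigma,\mu}\ \text{ is separable},\qquad u(z)/p_\sigma(z)^n\to1 .
\]
The value $\sigma=1$ is good. To see this, take $u_\mu=P_{1,\mu}$ on $\mathcal W_1$, and use \eqref{eq:res}, \eqref{eq:cheb} and the separability of $\Psi_{1,\mu}$.

By uniform continuity there is a finite decreasing sequence from $1$ to $\omega_*$, independent of $n$, in which consecutive terms $\sigma>\omega$ satisfy
\begin{equation}
L_\sigma(s)+\log\frac{1-\kappa_\omega s}{1-\kappa_\sigma s}\le L_\omega(s)+\frac\Delta2\qquad\text{for }s_-\le s\le1 .
\label{eq:step}
\end{equation}
We show that if $\sigma$ is good, then \eqref{eq:c1}--\eqref{eq:c3} can be met at $\omega$. This in turn makes $\omega$ good: take $u_\mu=v_\mu$ on $\mathcal W_\omega$, and note that all other terms in \eqref{eq:c1} are separable by \eqref{eq:c2} and \eqref{eq:sep}. The lemma then follows by induction along the sequence.

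\smallskip
\noindent{\it Construction.} Define $v_\mu$ by
\[
v(s)=\sum_\mu v_\mu s^\mu=\Big(1-\frac1n\Big)u(s)\,f(s)^n,\qquad
f(s)=\frac{p_\omega(s)}{p_\sigma(s)}=\frac{1-\kappa_\omega s}{1-\kappa_\sigma s}.
\]
Since $\kappa_\omega<\kappa_\sigma$, the Taylor coefficients of $f$ are nonnegative. Hence $0\le v_\mu\le P_{\omega,\mu}$. Also $v_\mu=0$ for $\mu<nm_\sigma/2$ once $n$ is large. By \eqref{eq:symbols},
\[
\sum_\mu v_\mu\Psi_{\omega,\mu}=\Big(1-\frac1n\Big)\sum_\mu u_\mu\Psi_{\sigma,\mu}.
\]
Together with \eqref{eq:res}, this gives \eqref{eq:c1} with the separable operator $T=(1-\frac1n)(I-\sum_\mu u_\mu\Psi_{\sigma,\mu})$. We have $v(z)/p_\omega(z)^n\to1$. By \eqref{eq:cheb}, the terms outside $\mathcal W_\omega$ contribute $o(1)$ to this ratio, which gives \eqref{eq:c3}.

It remains to prove $v_\mu\le Q_{\omega,\mu}/n$ for all $\mu$. We use $v_\mu\le v(s)s^{-\mu}$ and, for $s\ge z$,
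\begin{equation}
u(s)\le u(z)\,(s/z)^{nm_\sigma+n^{2/3}}\le\exp\big(nL_\sigma(s)+n^{2/3}\log(s/z)\big).
\label{eq:u}
\end{equation}

\smallskip
\noindent{\it Large $\mu$.} Fix $s_+\in(1,1/r)$. The series for $f$ converges at $s_+$, so \eqref{eq:u} gives $v_\mu\le e^{C_0n}s_+^{-\mu}$ for a constant $C_0$. On the other hand, \eqref{eq:pq} gives $Q_{\omega,\mu}\ge((1-r)\omega)^n$. The required inequality therefore holds for all $\mu>Cn$, with $C$ a suitable constant.

\smallskip
\noindent{\it The range $nm_\sigma/2\le\mu\le Cn$.} Here \eqref{eq:coef} applies. It is enough to show that $v(s)/q_\omega(s)^n$ is exponentially small in $n$, uniformly in $s\in(0,1)$.

For $s\le s_-$ we have $v(s)\le p_\omega(s)^n$. Since $\omega<1$ and $s_-<r$, equation \eqref{eq:q-p} bounds $p_\omega/q_\omega$ on $(0,s_-]$ by a constant less than one.

For $s>s_-$, equations \eqref{eq:u} and \eqref{eq:step} and Lemma \ref{lem:slack} give
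\[
v(s)\le\exp\big(nL_\omega(s)+n\Delta/2+o(n)\big)\le q_\omega(s)^n\,e^{-n\Delta/2+o(n)} .
\]
This proves \eqref{eq:c2}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:state}]
Take $\omega=\omega_*$, omit it from the subscripts, and use Lemma \ref{lem:complete}. For $\mu\in\mathcal W$ the ratio $\mu/n$ tends uniformly to $m$. By \eqref{eq:match}, $m=rq'(r)/q(r)$, so $s_\mu\to r$. Using \eqref{eq:coef} and $v_\mu\le P_\mu\le p(z)^nz^{-\mu}$, we obtain for all $\mu\in\mathcal W$ with $v_\mu>0$
\begin{align*}
\frac1n\log\frac{Q_\mu}{n\,v_\mu}
&\ge\log q(r)-m\log r-\log p(z)+m\log z-o(1)\\
&\overset{(a)}{=}\log p(r)-L(r)-o(1)\overset{(b)}{=}R(z,r)-o(1).
\end{align*}
Here (a) uses $q(r)=p(r)$ and (b) is \eqref{eq:breg}.

Fix $0<R<R(z,r)$ and put $M=\lfloor e^{nR}\rfloor$. For large $n$ we have $Mv_\mu\le Q_\mu/n$ on $\mathcal W$. By \eqref{eq:c1},
\begin{align*}
T'&:=I-\sum_{\mu\in\mathcal W}v_\mu(\Psi_\mu+MY_\mu)\\
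&\phantom{:}=T+\sum_{\mu\in\mathcal W}\Big(\frac{Q_\mu}n-Mv_\mu\Big)Y_\mu+\sum_{\mu\notin\mathcal W}\Big(v_\mu\Psi_\mu+\frac{Q_\mu}nY_\mu\Big).
\end{align*}
This operator is separable by \eqref{eq:c2} and \eqref{eq:sep}. With $\Lambda_\mu$ from \eqref{eq:Lambda}, the map
\[
\Lambda(X)=\sum_{\mu\in\mathcal W}v_\mu\Lambda_\mu(X)+\Tr[T'X]\,\ket{0,0}\bra{0,0}
\]
is therefore separable and trace preserving. By \eqref{eq:eval} and \eqref{eq:symbols}, the fidelity of $\Lambda(\rho^{\otimes(n+1)})$ with $\Phi_M$ is at least
\[
\sum_{\mu\in\mathcal W}v_\mu\Tr[\Psi_\mu\rho^{\otimes(n+1)}]=\sum_{\mu\in\mathcal W}v_\mu z^\mu/p(z)^n ,
\]
which tends to one by \eqref{eq:c3}.
\end{IEEEproof}

\begin{remark}
\label{rem:finite}
The continuum of Kraus operators is not essential. Each party may first test whether its total photon number exceeds a cutoff, and the parties output a fixed product state if either test fails. The cutoff can be chosen so that the fidelity changes by an arbitrarily small amount. Below the cutoff, the Choi operator of $\Lambda$ lies in a finite-dimensional separable cone. By Carath\'eodory's theorem, finitely many product Kraus operators then suffice.
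\end{remark}

\section{Thermal Attenuator and Amplifier}
\label{sec:att}

We now compare a non-adaptive use of Theorem \ref{thm:state} with an outer bound that allows full adaptation.

\subsection{Outer bound}
\label{sec:outer}
The following bound is known. It is due to \cite{PLOB} for LOCC, and \cite{NE} extends it to a class containing SEP by the argument below.

\begin{theorem}
\label{thm:outer}
For each of the three channels, $\QS\le\KS\le U$.
\end{theorem}
\begin{IEEEproof}
Every private state with $M$ key values has a test that it passes with certainty and that every separable state passes with probability at most $1/M$ \cite{HHHO,WTB}. Consider an $n$-use protocol for the attenuator or the amplifier that reaches fidelity $1-\epsilon$, followed by this test. The whole experiment is a binary measurement on the $n$ environment modes. It accepts $\theta_z^{\otimes n}$ with probability at least $1-\epsilon$.

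Now run the same experiment with environment $\theta_r^{\otimes n}$. The channel is then entanglement breaking, so the state remains separable throughout, and the test accepts with probability at most $1/M$. Data processing gives
\[
nD(z\|r)\ge(1-\epsilon)\log M-\log2 .
\]
For additive noise, compare in the same way the laws of $\zeta$ with variances $\xi$ and $1$. Their relative entropy is $\xi-1-\log\xi$.
\end{IEEEproof}

\subsection{Inner bound and gap}

\begin{theorem}
\label{thm:main}
For the thermal attenuator and the thermal amplifier, non-adaptive separable protocols achieve every rate below $R(z,r)$ of \eqref{eq:R}. Moreover
\begin{equation}
\Big(1-\min\Big\{\frac14,\ \frac N{N+1},\ \frac{N^2}r\Big\}\Big)U\ \le\ R(z,r)\ \le\ \QS\ \le\ \KS\ \le\ U .
\label{eq:main}
\end{equation}
\end{theorem}
\begin{IEEEproof}
{\it Achievability.} For each use Alice prepares a two-mode squeezed vacuum on $(a,a')$ with mean photon number $E$, and sends $a'$. The operator $a'-a^\dagger$ commutes with its adjoint and has mean squared modulus $\delta=(\sqrt{E+1}-\sqrt E)^2$. For the attenuator,
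\[
c=e+\sqrt{\frac r{1-r}}\,(a'-a^\dagger).
\]
For the amplifier we exchange the roles of Alice and Bob in \eqref{eq:cd}, and obtain
\[
c=\frac{a-\sqrt r\,b^\dagger}{\sqrt{1-r}}=-e+\frac{a-a'^\dagger}{\sqrt{1-r}} .
\]
In both cases $c$ is in a centered, phase-invariant Gaussian state, that is, a thermal state. Its mean is $N+r\delta/(1-r)$ in the first case and $N+\delta/(1-r)$ in the second. Apply Theorem \ref{thm:state} and let $E\to\infty$. Since $\delta\to0$ and $R$ is continuous in $z$, every rate below $R(z,r)$ is achieved.

\smallskip
\noindent{\it The gap.} Write $\omega=\omega_*$ and $\kappa=\kappa_*$. By \eqref{eq:match}, $r\omega\le m'_\omega=m_\omega\le N$. Hence
\begin{equation}
\kappa=(r\omega)^2/r\le N^2/r .
\label{eq:k1}
\end{equation}
Since $\kappa\le r\omega$, equation \eqref{eq:match} also gives
\[
\nb(z)-\nb(\kappa z)=\frac{r\omega}{1-r^2\omega^2}\ge\frac\kappa{1-\kappa^2}=\nb(\kappa)-\nb(\kappa^2).
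\]
The function $w\mapsto\nb(w)-\nb(\kappa w)$ is strictly increasing, so
\begin{equation}
\kappa\le z=N/(N+1).
\label{eq:k2}
\end{equation}
Taylor's formula in the variable $\log r$, applied to \eqref{eq:D}, gives for $0<\lambda\le1$
\begin{equation}
D(\lambda z\|\lambda r)=\int_z^r\frac{\lambda}{(1-\lambda w)^2}\log\frac rw\,dw .
\label{eq:int}
\end{equation}
The ratio of the integrands at $\lambda=\kappa$ and $\lambda=1$ is $\kappa\big(\frac{1-w}{1-\kappa w}\big)^2$. It decreases in $w$, and $w\ge z\ge\kappa$ on the range of integration. Therefore
\[
\frac{U-R(z,r)}{U}=\frac{D(\kappa z\|\kappa r)}{D(z\|r)}\le\frac\kappa{(1+\kappa)^2}\le\min\Big\{\frac14,\kappa\Big\}.
\]
Together with \eqref{eq:k1}, \eqref{eq:k2} and Theorem \ref{thm:outer}, this proves \eqref{eq:main}.
\end{IEEEproof}

\begin{remark}
The outer bound allows adaptation and the inner bound does not use it. So \eqref{eq:main} also bounds the benefit of adaptation under separable assistance. It is at most a factor $4/3$, and this factor tends to one in the next two regimes.
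\end{remark}

\subsection{Low noise: $N\to0$}
By \eqref{eq:int}, $U\le-\log(1-r)$. For fixed $r$, \eqref{eq:main} therefore shows that $\QS$ and $\KS$ both equal
\[
-\log(1-r)-g(N)+N\log\frac1r-O(N^2).
\]
The error lies between $0$ and $\frac{N^2}{r}\log\frac1{1-r}$. The first two terms are the hashing rate, and the third is the whole difference between hashing and the PLOB bound.

\subsection{Long distance: $\eta\to0$}
For the attenuator, $N/(N+1)=z<\eta$. Thus, at every noise level,
\[
(1-\eta)\,U\le\QS\le\KS\le U .
\]
Beyond $20$ dB of loss the capacities are determined to within one percent. Let $\nu=(1-\eta)N/\eta\in(0,1)$ be the excess noise referred to the input, in photons, and keep it fixed. Expanding \eqref{eq:D} gives
\[
\lim_{\eta\to0}\frac{\QS}{\eta}=\lim_{\eta\to0}\frac{\KS}{\eta}=1-\nu+\nu\log\nu .
\]
In contrast, the hashing rate is zero for all small $\eta$, because $g(N)/\eta\to\infty$.

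\subsection{High noise: $z\to r$}
By \eqref{eq:int}, $U\sim(r-z)^2/(2r(1-r)^2)$ at the entanglement-breaking threshold. Both capacities therefore vanish exactly quadratically there, with a coefficient between $\frac34$ and $1$ times that of $U$.

Table \ref{tab} evaluates the bounds at a few points.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\eta$ & $N$ & Hashing & Separable rate \eqref{eq:R} & PLOB bound \eqref{eq:U}\\ \hline
0.5 & 0.1 & 0.517 & 0.610 & 0.617\\ \hline
0.5 & 0.5 & 0 & 0.108 & 0.123\\ \hline
0.1 & 0.01 & 0.0711 & 0.1042 & 0.1043\\ \hline
0.1 & 0.05 & 0 & 0.0275 & 0.0281\\ \hline
0.01 & 0.005 & 0 & 0.00226 & 0.00227\\ \hline
\end{tabular}
\caption{Rates for the thermal attenuator, in bits per channel use.}
\label{tab}
\end{table}

\section{Additive Noise Channel}
\label{sec:add}

\begin{theorem}
\label{thm:add}
For the additive noise channel, $\frac34U\le\QS\le\KS\le U$. The lower bound is achieved without adaptation.
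\end{theorem}
\begin{IEEEproof}
Fix $r\in(\xi,1)$. Alice prepares $\sqrt{1-r}\sum_\ell r^{\ell/2}\ket{\ell,\ell}$, which is annihilated by $a'-\sqrt r\,a^\dagger$. After the channel, the mode $c$ is a vacuum displaced by $\zeta/\sqrt{1-r}$. It is therefore thermal with mean $\xi/(1-r)$, which corresponds to $z=\xi/(1-r+\xi)<r$. By Theorem \ref{thm:state} and the gap estimate in Theorem \ref{thm:main}, every rate below $\frac34D(z\|r)$ is achievable. Finally,
\[
D(z\|r)=-\log(1-r+\xi)-\frac{\xi}{1-r}\log\frac{r(1-r+\xi)}{\xi}\ \longrightarrow\ \xi-1-\log\xi
\]
as $r\to1$. The upper bound is Theorem \ref{thm:outer}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}
With separable operations, a non-adaptive protocol achieves at least three quarters of the PLOB bound on every thermal attenuator, thermal amplifier and additive noise channel. For the attenuator and the amplifier it meets the bound to first order in the thermal noise, and for the attenuator it meets it to leading order at long distance. In these regimes, a substantially better converse for LOCC would have to use more than the product form of the Kraus operators.

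Two questions remain. The first is whether the term $D(\kappa_*z\|\kappa_*r)$ in \eqref{eq:R} can be removed, which would make $U$ the exact separable-assisted capacity. The second is how much of the gain over hashing is available to LOCC. Our measurement has the two parties select the same random mode and matching displacements, and we do not know how to arrange this by classical communication.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:gf}}
\label{app:gf}
After normalization, $\psi_\omega$ and $Y_\omega$ are centered Gaussian states that are invariant under $(a,b)\mapsto(e^{-i\phi}a,e^{i\phi}b)$. In such a state $c$ is thermal, with
\[
n_c=\frac{\langle b^\dagger b\rangle+r\langle aa^\dagger\rangle-2\sqrt r\,{\rm Re}\langle ab\rangle}{1-r},
\qquad\langle s^{c^\dagger c}\rangle=\frac1{1+(1-s)n_c}.
\]
We use the identities $1-y=\omega(1-ry)$ and $1-ry=(1-r)/(1-r\omega)$.

The vector $\sqrt\gamma\,\psi_\omega$ has squared norm $1/(1-ry^2)$, and for it $n_c=\frac{r(1-y)^2}{(1-r)(1-ry^2)}$. Since $(1-r)(1-ry^2)+r(1-y)^2=(1-ry)^2$, we get
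\[
\gamma\bra{\psi_\omega}s^{c^\dagger c}\ket{\psi_\omega}=\frac{1-r}{(1-ry)^2-sr(1-y)^2}=\frac{\gamma}{1-\kappa_\omega s}.
\]

The operator $\gamma Y_\omega$ has trace $1/((1-y)(1-ry))$, and for it $n_c=\frac1{1-r}\big(\frac y{1-y}+\frac r{1-ry}\big)$. Hence
\begin{align*}
\gamma\Tr[Y_\omega s^{c^\dagger c}]
&=\frac{1-r}{(1-r)(1-y)(1-ry)+(1-s)\big(y(1-ry)+r(1-y)\big)}\\
&=\frac{\gamma}{(1-r)\omega+(1-s)\frac{y+r\omega}{1-ry}} .
\end{align*}
Here $\frac{y+r\omega}{1-ry}=\frac{1-\omega+r\omega-r^2\omega^2}{1-r}=\beta_\omega$, which proves \eqref{eq:gf}.

The last formula can be written as $(1-r)(\beta_\omega+\omega)=1-\kappa_\omega r$. It follows that
\[
(1-s)q_\omega(s)=1-\kappa_\omega s+(\beta_\omega-\kappa_\omega)(r-s),
\]
which is \eqref{eq:q-p}. Differentiating \eqref{eq:pq} gives $zp'_\omega(z)/p_\omega(z)=\nb(z)-\nb(\kappa_\omega z)$. Finally, $rq'_\omega(r)=r\omega/(1-r)$ and $q_\omega(r)=(1-r^2\omega^2)/(1-r)$, and their ratio is $m'_\omega$.

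\subsection{Proof of the coefficient bound \eqref{eq:coef}}
\label{app:coef}
Let $Z_1,\dots,Z_n$ be i.i.d.\ with probability generating function $t\mapsto q_\omega(s_\mu t)/q_\omega(s_\mu)$. Their mean is $\mu/n$, and
\[
Q_{\omega,\mu}=q_\omega(s_\mu)^n\,s_\mu^{-\mu}\,\Pr[Z_1+\dots+Z_n=\mu].
\]
When $\mu/n$ stays in a compact subset of $(0,\infty)$, the point $s_\mu$ stays in a compact subset of $(0,1)$. So the variances are uniformly bounded, and there is a uniform $\tau>0$ with $\Pr[Z_1=k]\ge\tau^{k+1}$ for all $k\ge0$.

Let $\ell=\lceil n^{2/3}\rceil$ and $H=\mu-(Z_1+\dots+Z_{n-\ell})$. The variable $H$ has mean $\ell\mu/n$ and variance $O(n)$. By Chebyshev's inequality, $0\le H\le2\ell\mu/n$ with probability at least $\frac12$ for large $n$. Given such a value of $H$, the last $\ell$ variables equal $(H,0,\dots,0)$ with probability at least $\tau^{H+\ell}$. Therefore $\Pr[Z_1+\dots+Z_n=\mu]\ge e^{-O(n^{2/3})}$.

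\end{document}
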